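\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\T}{\mathbb T}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Arf}{\operatorname{Arf}}

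\title{Maximal Nonrigidity of Open Contractible Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that one proper homotopy type of open contractible manifolds can
contain the whole isomorphism problem for countable graphs. In every dimension
$n\geq4$ we assign to each countable graph a smooth open contractible
$n$-manifold. All of these manifolds are properly homotopy equivalent, and two
of them are homeomorphic exactly when the graphs are isomorphic. For
$n\equiv2\pmod4$ the proper homotopy type can be taken to be that of the
universal cover of a closed aspherical manifold. Consequently, no Borel system
of numerical invariants completes proper homotopy type to a topological
classification.
\end{abstract}

\maketitle

\section{Introduction}

The homotopy theory of an open contractible manifold is concentrated at
infinity, and its proper homotopy type records it. Sometimes this determines the
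manifold. Stallings~\cite{Stallings} proved so for $\R^n$, $n\geq5$, and
Brown~\cite{Brown78} for contractible three-manifolds of finite genus at
infinity. Kim~\cite{Kim} recently showed that it does not do so in general. In
dimension six and in every dimension at least eight, he found infinitely many
compact contractible manifolds whose interiors are properly homotopy equivalent
and are told apart by rho invariants.

The next question is how much must be added to proper homotopy type to obtain a
classification. Kim's examples are compatible with a modest answer, such as a
list of secondary signatures. So is proper surgery
theory~\cite{Maumary,Taylor}, which describes the \emph{marked} manifolds in a
high-dimensional proper homotopy type by means of abelian groups. We prove that
the answer is not modest. Once the markings are forgotten, a single proper
homotopy type can be as hard to classify as all countable structures together.
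Graphs below are simple and have vertex set $\N=\{1,2,\dots\}$.

\begin{maintheorem}[Maximal nonrigidity]\label{thm:A}
For every $n\geq4$ there is an assignment $\Gamma\mapsto M_\Gamma$ of a smooth
open contractible $n$-manifold to each graph, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item All the $M_\Gamma$ are properly homotopy equivalent.
\item $M_\Gamma$ and $M_{\Gamma'}$ are homeomorphic if and only if $\Gamma$ and
$\Gamma'$ are isomorphic.
\item The assignment is Borel, manifolds being coded by countable atlases.
\end{enumerate}
\end{maintheorem}

In a quarter of all dimensions this happens in the most classical proper
homotopy type available, that of one of Davis's exotic universal
covers~\cite{Davis}.

\begin{maintheorem}[Maximal nonrigidity of a universal cover]\label{thm:B}
For every $n\geq6$ with $n\equiv2\pmod4$ there is a closed aspherical
$n$-manifold such that Theorem~\ref{thm:A} holds with every $M_\Gamma$ properly
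homotopy equivalent to its universal cover.
\end{maintheorem}

Graph isomorphism is not a Borel relation, and the isomorphism relation of every
class of countable structures is Borel reducible to it~\cite{FS}. So are
homeomorphism of three-manifolds and PL homeomorphism of PL manifolds of any
dimension, by Iannella and Weinstein~\cite{IW}. The theorems therefore give the
following.

\begin{corollary}\label{cor:main}
Each of these proper homotopy types contains continuum many homeomorphism types.
On each of them, homeomorphism is not a Borel relation, and no Borel assignment
of sequences of real numbers is a complete topological invariant. The PL
classification of all manifolds of any given dimension is Borel reducible to the
topological classification within any one of these types.
\end{corollary}

It was known that graph isomorphism reduces to homeomorphism of arbitrary open
manifolds; see \cite{BS,IW}. Those reductions store the graph in the space of
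ends, hence in the proper homotopy type. In our families every proper homotopy
invariant is constant. Wild ends cannot be avoided, because there are only
countably many compact manifolds. In particular, we do not address Kim's
questions about interiors of compact manifolds in dimensions five and seven.

The idea behind Theorem~\ref{thm:A} is to let homotopy theory supply a memory and
to write in it by surgery. We construct a manifold whose fundamental group at
infinity has a distinguished finite subgroup for each vertex of a fixed graph
$\Lambda$, and detects the edges of $\Lambda$. At each vertex we may exchange one
end summand for a properly homotopy equivalent one. A rho invariant in even
dimensions, or a finiteness obstruction in odd dimensions, records the exchange.
Every automorphism of $\Lambda$ is realized by a diffeomorphism, so the manifold
remembers exactly the labelled graph. The summands come from classical
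constructions of Wall~\cite{Wall}, Freedman~\cite{Freedman79,FQ} and
Siebenmann~\cite{Siebenmann}. The use of rho invariants modulo the automorphisms
of a finite group follows~\cite{Kim}.

This method cannot prove Theorem~\ref{thm:B}. At infinity the Davis manifold has
a tower of free products, whose factors can be permuted freely, so labels on the
factors record only multiplicities. We store information in \emph{pairs} of
factors instead. The tool is Cappell's discovery that $L$-theory is not additive
for free products with two-torsion, and that Arf invariants of covering spaces
detect the failure~\cite{Cappell73,Cappell74}. We turn this into a topological
invariant of an unmarked end.

Section~\ref{sec:inv} introduces the invariants at infinity.
Section~\ref{sec:encoding} proves an encoding principle, and
Section~\ref{sec:switches} verifies its hypothesis and deduces
Theorem~\ref{thm:A}. Sections~\ref{sec:kervaire} and~\ref{sec:davis} prove
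Theorem~\ref{thm:B}. We end with two problems.

\section{Invariants at infinity}\label{sec:inv}

\subsection{Conventions and standard tools}

Throughout, $n\geq4$ and manifolds are oriented. An open contractible
$n$-manifold has one end. A \emph{clean neighborhood} of infinity is a connected
codimension-zero submanifold which is closed as a subset, has compact bicollared
boundary, and has relatively compact complement. See \cite{Guilbault} for
background. We use two standard facts.

\begin{enumerate}
\item[(W)] Let $f$ be a proper map between one-ended triangulable manifolds,
possibly with boundary, whose fundamental groups at infinity are pro-isomorphic
to a finite group $F$. If $f$ is a homotopy equivalence and induces
pro-isomorphisms at infinity on $\pi_1$ and on $H_*(-;\Z F)$, then $f$ is a
proper homotopy equivalence \cite{Brown74,FTW}.

\item[(I)] In a smooth $n$-manifold, two properly homotopic proper embeddings of
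a countable disjoint union of rays and circles are ambient isotopic. If their
normal framings correspond, the isotopy may be chosen to match given proper
tubular neighborhoods. This is general position followed by isotopy extension;
see \cite{CG,CKS}.
\end{enumerate}

\subsection{Finite subgroups at infinity}

Fix a nontrivial finite group $F$. Let $M$ be an open contractible manifold and
$U_1\supset U_2\supset\cdots$ a cofinal sequence of clean neighborhoods. Put
$G_i=\pi_1(U_i)$. We consider homomorphisms only up to conjugation, so no base
ray is needed.

\begin{definition}
A \emph{site} of $M$ is a sequence $s=(s_i)$, where $s_i$ is a conjugacy class of
subgroups of $G_i$, the bonding map takes $s_{i+1}$ onto $s_i$, and the groups in
$s_i$ are isomorphic to $F$ for all large $i$. For a set $S$ of sites, let
$G_i(S)$ be the quotient of $G_i$ obtained by killing $s_i$ for every
$s\notin S$.
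\end{definition}

A proper homotopy equivalence interleaves the two towers of fundamental groups.
A quotient of $F$ which maps onto $F$ is isomorphic to $F$, so the interleaving
induces a bijection on sites. It also induces pro-isomorphisms between
corresponding towers $G_\bullet(S)$.

If $G_\bullet(S)$ is pro-isomorphic to a constant group $\pi$, the morphism
$G_\bullet\to\pi$ defines a germ $\alpha_S$ of principal $\pi$-bundles at
infinity. A homeomorphism carries $\alpha_S$ to the germ of the corresponding set
of sites, up to an isomorphism of structure groups.

\subsection{The rho invariant and the finiteness obstruction}

Let $\alpha$ be a germ of principal $F$-bundles at the end of $M$. Write
$\widetilde U$ for its total space over a small clean neighborhood $U$.

Suppose that $n$ is even. A closed topological $(n-1)$-manifold with a principal
$F$-bundle has a rho invariant, which lies in the rationalized complex
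representation ring modulo the regular representation \cite[Chapter~14B]{Wall}.
It vanishes for trivial bundles, and $\rho(\partial W)$ is the class of the
$F$-signature of $\widetilde W$. If the intersection form on
$H_{n/2}(\widetilde U;\Q)$ is zero for some $U$, put
\[
\rho(M,\alpha)=\rho(\partial U,\alpha).
\]
This does not depend on which such $U$ is used. Indeed, the cobordism from
$\partial U$ to the boundary of a smaller clean neighborhood has zero
intersection form.

Suppose that $n$ is odd. If $C_*(\widetilde U)$ is chain equivalent to a finite
complex of finitely generated projective $\Z F$-modules, let
\[
\sigma(M,\alpha)\in\widetilde K_0(\Z F)
\]
be its Euler characteristic. This does not depend on $U$, because compact
manifolds have finite homotopy type.

Let $I(M,\alpha)$ be the orbit under $\Aut(F)\times\{\pm1\}$ of $\rho(M,\alpha)$
or $\sigma(M,\alpha)$, according to the parity of $n$. When it is defined, it is
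a topological invariant of the pair $(M,\alpha)$.

We need two operations which preserve $I$. The first is end sum, written
$\natural$. For the second, let $Q$ be the exterior of the iterated spun trefoil
$S^{n-2}\subset S^n$. Its boundary is $S^1\times S^{n-2}$. Its group $\mathcal K$
is nonabelian, torsion-free, and normally generated by the meridian $S^1$. There
is a homology equivalence $Q\to S^1\times D^{n-1}$ which is the identity on the
boundary. To \emph{insert a knot} along a framed circle is to replace its tubular
neighborhood by $Q$.

\begin{lemma}\label{lem:local}
Suppose that $I(M,\alpha)$ is defined. It remains defined, with the same value,
after either of the following operations:
\begin{enumerate}[label=\textup{(\roman*)}]
\item smooth end sum with an open contractible manifold $M'$, over which $\alpha$
is extended trivially;
\item insertion of knots along a locally finite family of disjoint circles on
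which $\alpha$ is trivial, with $\alpha$ extended trivially over the copies of
$Q$.
\end{enumerate}
The resulting manifolds are contractible.
\end{lemma}

\begin{proof}
Contractibility follows from van Kampen's theorem and Mayer--Vietoris. In (ii),
the complement of the circles is simply connected, so every meridian dies, and
every copy of $\mathcal K$ dies with it.

(i) Choose small clean neighborhoods $U\subset M$ and $U'\subset M'$ whose
boundaries meet the tubes $\nu,\nu'$ around the summing rays in one normal disc
each. Then
\[
U''=(U-\Int\nu)\cup_{S^{n-2}\times[0,\infty)}(U'-\Int\nu')
\]
is a clean neighborhood in $M\natural M'$, with boundary
$\partial U\#\partial U'$. Since $M'$ is contractible, $H_*(U';\Z)$ is finitely
generated. Thus the chain complexes of $U'$, of the tubes and of their frontiers
are equivalent to finite free ones, and the sum formula shows that $\sigma$ is
unchanged.

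For $n=2d$ we have $H_{d-1}(S^{n-2})=0$. Hence $H_d(\widetilde U'';\Q)$ is
generated by classes coming from the two pieces. The form vanishes on the first
piece by the choice of $U$, and on the second because $M'$ is contractible. So
$\rho$ is defined. It is unchanged because it is additive under connected sum and
zero for trivial bundles.

(ii) Choose a small $U$ whose boundary misses the tubes around the circles. The
maps $Q\to S^1\times D^{n-1}$ give a proper map of degree one from the new
neighborhood to $U$. It is the identity on the boundary and a $\Z F$-homology
equivalence. It therefore preserves the chain homotopy type and the intersection
form.
\end{proof}

\section{The encoding principle}\label{sec:encoding}

\subsection{Switches}

Suppose that $F$ contains an involution $z$. Let $C$ be a compact contractible
$n$-manifold whose boundary $X$ is smooth and has fundamental group $F$. Put
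\[
A_0=C\cup\bigl(X\times[0,\infty)\bigr).
\]
Let $\gamma\subset X$ be an embedded loop through a point $x_0$ representing $z$.
Let $N$ be a thin closed regular neighborhood of the graph
\[
\bigl(x_0\times[\tfrac12,\infty)\bigr)\ \cup\
\bigcup_{j\geq0}\gamma\times\{j+\tfrac12\},
\]
and put $E_0=A_0-\Int N$. The graph has codimension at least three. Hence $E_0$
is simply connected and has fundamental group $F$ at infinity.

\begin{definition}
A \emph{switch} consists of these data, a manifold $E_1$ with
$\partial E_1=\partial N$, and a proper homotopy equivalence $f\colon E_1\to E_0$
which is the identity on the boundary. We require that $E_0$ and $E_1$ have
smooth structures extending that of $\partial N$. We also require that, for
$A_1=N\cup E_1$, the invariants $I(A_0)$ and $I(A_1)$ are defined and different.
They are taken with respect to the universal cover of $X\times[0,\infty)$ and its
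pullback to $A_1$.
\end{definition}

\begin{theorem}[Encoding principle]\label{thm:encoding}
Suppose that an $n$-dimensional switch exists, and let $\Lambda$ be a graph. Then
there are smooth open contractible $n$-manifolds $M_\ell$, indexed by the
labellings $\ell\colon\N\to\{0,1\}$, which are all properly homotopy equivalent.
Moreover, $M_\ell$ is homeomorphic to $M_{\ell'}$ if and only if
$\ell=\ell'\circ g$ for some $g\in\Aut(\Lambda)$.
\end{theorem}

\subsection{The construction}

Choose disjoint radial rays $r_v\subset\R^n$, $v\in\N$, with $r_v$ starting at
radius $v-\frac12$. Let $\mathcal B$ be the complement of the interiors of
disjoint thin tubes around them. Let $\bar A_0$ and $\bar A_1$ be obtained from
$A_0$ and $A_1$ by removing the interior of a thin tube in $\Int N$ around
$x_0\times[\frac12,\infty)$. Form the infinite end sum
\[
D_\ell=\mathcal B\cup\bigsqcup_{v\in\N}\bar A_{\ell(v)},
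\]
gluing the $v$-th summand along the tube of $r_v$ so that level $t$ meets radius
$t+v-1$. This is a smooth open contractible manifold. It is the union of a
manifold $O$, which does not depend on $\ell$, and a locally finite family of
pieces $E_{\ell(v)}$.

Write $D_0$ for the manifold with all labels zero. Define $h\colon D_0\to
[0,\infty)$ to be the radius on $\mathcal B$. On the $v$-th summand, let it be
$t+v-1$ on $X\times\{t\}$ and $v-1$ on $C$. Put $U_i=h^{-1}[i,\infty)$. The space
$\mathcal B\cap U_i$ is simply connected, so it provides canonical base paths,
and
\begin{equation}\label{eq:tower}
\pi_1(U_i)=F_1*\cdots*F_i .
\end{equation}
Here $F_v$ is the copy of $F$ carried by the $v$-th summand, and each bonding map
kills the last factor. Write $z_v\in F_v$ for the copy of $z$, and read $z_v=1$
in $\pi_1(U_i)$ if $v>i$.

For each edge $e=\{u,v\}$ of $\Lambda$ and each $k\geq\max e$, choose an oriented
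circle
\[
c_{e,k}\subset\Int O\cap h^{-1}(k,k+1)
\]
representing the conjugacy class of $[z_u,z_v]$ in $\pi_1(U_k)$. This is possible
because $N$ contains a copy of $\gamma$ at every half-integer level. The element
$[z_u,z_v]=(z_uz_v)^2$ has infinite order and is conjugate to its inverse
$[z_v,z_u]$, so the order of $u$ and $v$ is immaterial. Take the circles
disjoint. They form a locally finite family.

Give each circle the normal framing for which the unique spin structure of
$D_\ell$ induces the bounding spin structure. This framing does not depend on
$\ell$. Indeed, the map $D_\ell\to D_0$ defined by $f$ is the identity on $O$,
and by Lemma~\ref{lem:equivalent} below it is a proper homotopy equivalence. Thus
it is covered by a fibre homotopy equivalence of stable normal spherical
fibrations which is the identity over $O$. Spin structures depend only on these
fibrations, so the spin structure of $D_\ell$ agrees on $O$ with that of $D_0$.

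Let $M_\ell$ be the result of inserting knots along all the $c_{e,k}$, using thin
tubes. It is contractible by the first paragraph of the proof of
Lemma~\ref{lem:local}.

\begin{lemma}\label{lem:equivalent}
Applying $f$ on every piece $E_1$, and the identity elsewhere, gives proper
homotopy equivalences $f_\ell\colon D_\ell\to D_0$ and
$f_\ell\colon M_\ell\to M_0$.
\end{lemma}

\begin{proof}
The boundaries of $E_0$ and $E_1$ are collared and $f$ is the identity on them.
Therefore $f$ is a proper homotopy equivalence relative to the boundary. The
pieces form a locally finite family, so the inverse maps and the homotopies
extend by the identity to proper maps and proper homotopies.
\end{proof}

\subsection{Recovering the labelled graph}

\begin{lemma}\label{lem:sites}
The sites of $M_0$ are the groups $F_v$, $v\in\N$, and each tower
$G_\bullet(\{v\})$ is eventually constant with value $F$. Every permutation of
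the sites induced by a proper self-homotopy equivalence of $M_0$ is an
automorphism of $\Lambda$.
\end{lemma}

\begin{proof}
Let $G_i$ be the fundamental group of $U_i$ after the knots have been inserted.
It is obtained from \eqref{eq:tower} by adjoining a group $\mathcal K_{e,k}$ for
each circle in $U_i$ and identifying its meridian with $[z_u,z_v]$. If
$\max e>i$, this kills $\mathcal K_{e,k}$. The other groups $\mathcal K_{e,k}$
are amalgamated along infinite cyclic subgroups.

Since $\mathcal K$ is torsion-free, every finite subgroup of $G_i$ is conjugate
into some $F_v$. Killing all $F_w$ with $w\neq v$ kills every $\mathcal K_{e,k}$
and leaves $F_v$. In particular, different $F_v$ are not conjugate. This proves
the first sentence.

Let $S=\{u,v\}$ with $u\neq v$, and let $i\geq u,v$. If $S$ is not an edge, then
$G_i(S)=F_u*F_v$. If $S$ is an edge, then $G_i(S)$ is the amalgam of $F_u*F_v$
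with the groups $\mathcal K_{S,k}$, $k\geq i$, along $[z_u,z_v]$. Let $H$ be the
amalgam of $F*F$ with a single copy of $\mathcal K$, formed in the same way, and
consider
\[
\varinjlim_i\ \Hom(G_i(S),H)/\text{conjugacy}.
\]
This set depends only on the pro-isomorphism class of $G_\bullet(S)$. It is
countable if $S$ is not an edge. If $S$ is an edge, we may send each
$\mathcal K_{S,k}$ to $\mathcal K$ either by the identity or by its retraction
onto the meridian. Two sequences of choices give the same element of the limit
only if they eventually agree, so the set is uncountable. Thus edges are
preserved in both directions.
\end{proof}

\begin{proposition}\label{prop:recover}
If $M_\ell$ and $M_{\ell'}$ are homeomorphic, then $\ell=\ell'\circ g$ for some
$g\in\Aut(\Lambda)$.
\end{proposition}

\begin{proof}
Identify the sites of both manifolds with $\N$ by means of $f_\ell$ and
$f_{\ell'}$. By Lemma~\ref{lem:sites}, a homeomorphism induces some
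$g\in\Aut(\Lambda)$. It takes $\alpha_{\{v\}}$ to $\alpha_{\{gv\}}$, up to an
automorphism of $F$.

The germ $\alpha_{\{v\}}$ on $M_\ell$ is obtained from the canonical germ on the
$v$-th summand by the two operations of Lemma~\ref{lem:local}. Hence
\[
I(A_{\ell(v)})=I(M_\ell,\alpha_{\{v\}})
=I(M_{\ell'},\alpha_{\{gv\}})=I(A_{\ell'(gv)}).
\]
The definition of a switch gives $\ell(v)=\ell'(gv)$.
\end{proof}

\subsection{Realizing isomorphisms}

\begin{proposition}\label{prop:realize}
If $\ell=\ell'\circ g$ with $g\in\Aut(\Lambda)$, then $M_\ell$ and $M_{\ell'}$
are diffeomorphic.
\end{proposition}

\begin{proof}
Any two proper maps $\N\times[0,\infty)\to\R^n$ are properly homotopic. By (I),
an orientation-preserving diffeomorphism of $\R^n$ takes the parametrized tube of
$r_v$ to that of $r_{gv}$ for every $v$. Extend it by the identity from the
$v$-th summand to the $gv$-th. We obtain diffeomorphisms
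\[
\phi\colon D_\ell\to D_{\ell'},\qquad \phi_0\colon D_0\to D_0,
\qquad f_{\ell'}\phi=\phi_0f_\ell .
\]
Define a permutation of the index set of the circles by
\[
\bar g(e,k)=(ge,\ k-\max e+\max ge).
\]
We claim that the families $\phi_0(c_{e,k})$ and $c_{\bar g(e,k)}$ are properly
homotopic in $D_0$.

Given $i$, choose $j$ with $\phi_0(U_j)\subset U_i$. The map $\phi_0$ takes
$\mathcal B\cap U_j$ into $\mathcal B\cap U_i$ and matches the summands by the
identity. Hence the homomorphism $\pi_1(U_j)\to\pi_1(U_i)$ sends $z_w$ to
$z_{gw}$ for $w\leq j$. The same holds for $w>j$: then the whole $gw$-th summand
lies in $U_i$, and both elements are trivial. For all but finitely many $(e,k)$
we have $c_{e,k}\subset U_j$ and $c_{\bar g(e,k)}\subset U_i$. For these indices,
with $e=\{u,v\}$, both $\phi_0(c_{e,k})$ and $c_{\bar g(e,k)}$ represent
$[z_{gu},z_{gv}]$, so they are freely homotopic in $U_i$. For each index, choose
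a homotopy in $U_i$ with $i\geq0$ as large as possible. These homotopies form a
proper homotopy, which proves the claim.

Since $f_{\ell'}$ is a proper homotopy equivalence, the families $\phi(c_{e,k})$
and $c_{\bar g(e,k)}$ are properly homotopic in $D_{\ell'}$. Their framings are
determined by the unique spin structure. By (I), we may change $\phi$ by an
isotopy so that it matches the parametrized tubes. It then extends by the
identity over the copies of $Q$.
\end{proof}

Lemma~\ref{lem:equivalent} and Propositions~\ref{prop:recover}
and~\ref{prop:realize} prove Theorem~\ref{thm:encoding}.

\section{Verification of the hypothesis in every dimension}\label{sec:switches}

We take $F=\SL(2,p)$ for a prime $p\geq5$, and $z=-1$, its only involution. This
group is perfect and has a balanced presentation~\cite{CR}, so it is the
fundamental group of a finite acyclic two-complex. For $n\geq5$, embed this
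complex in $S^n$ and remove the interior of a smooth regular neighborhood. What
remains is a compact contractible smooth manifold $C$, a \emph{Newman manifold},
and $\pi_1(\partial C)=F$; see \cite[Section~3.2]{Guilbault}.

\subsection{Even dimensions}

\begin{proposition}\label{prop:even}
A switch exists in every even dimension $n\geq4$.
\end{proposition}

\begin{proof}
For $n\geq6$, let $F=\SL(2,7)$ and let $C$ be a Newman manifold. For $n=4$, let
$F=\SL(2,5)$, let $X$ be the Poincar\'e sphere, and let $C$ be its contractible
topological filling \cite[Corollary~9.3C]{FQ}. In each case some
$x\in L_n^s(\Z F)$ has multisignature which is not a multiple of the regular
representation. For $n\equiv0\pmod4$ this holds because $F$ is nontrivial. For
$n\equiv2\pmod4$ it holds because $\SL(2,7)$ has a nonreal character. See
\cite[Chapter~13A]{Wall} and \cite[Section~6]{Kim}.

Let $\nu\gamma$ be a tube around $\gamma$ with
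$N\subset\Int(\nu\gamma)\times[0,\infty)$, and put
$X^\circ=X-\Int\nu\gamma$. Apply Wall's realization construction to $x$ on
$X^\circ$, relative to the boundary, and glue $\nu\gamma$ back. We obtain a map
$Y\to X$ which is the identity over $\nu\gamma$ and a $\Z F$-homology equivalence
over $X^\circ$. For $n\geq6$ it is a homotopy equivalence.

For $n=4$ the construction reads as follows. Lift a matrix for $x$ along the
surjection $\Z[\pi_1X^\circ]\to\Z F$. Attach two-handles along a null-homotopic
framed link in $X^\circ$ realizing the lifted form. The trace retracts to
$X^\circ$. Its form is nonsingular over $\Z F$, so the retraction restricts to a
$\Z F$-homology equivalence on the new boundary. In particular,
$\pi_1(Y)\to F$ is onto with perfect kernel.

In all cases $\rho(Y)-\rho(X)$ is, up to sign, the class of the multisignature of
$x$. Replacing $x$ by a multiple, we may assume that $\rho(Y)$ is not in the
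finite orbit of $\rho(X)$ under $\Aut(F)\times\{\pm1\}$. The homology sphere $Y$
bounds a compact contractible manifold $C_Y$. For $n=4$ this is again
\cite{FQ}. For $n\geq6$ we may take $C_Y$ smooth after adding a homotopy sphere
to $Y$ away from $\nu\gamma$ \cite[Theorem~3]{Kervaire}.

For $j\geq0$, let $Z_j(X)$ and $Z_j(Y)$ be the complements of $\Int N$ in
$X\times[j,j+1]$ and $Y\times[j,j+1]$. Their fundamental groups are $F$ and
$\pi_1(Y)$, and $Z_j(Y)\to Z_j(X)$ is a $\Z F$-homology equivalence. If $n\geq6$,
put $Z_j^+=Z_j(Y)$. If $n=4$, use the four-dimensional plus construction
\cite[Section~11.1]{FQ}, which applies because $F$ is finite. It gives a
topological manifold $Z_j^+$ with the same boundary as $Z_j(Y)$ and with
fundamental group $F$, which is a Quillen plus construction on $Z_j(Y)$ relative
to the boundary. In both cases we get a homotopy equivalence $Z_j^+\to Z_j(X)$
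extending the given map on the boundary. Put
\[
E_1=C_Y\cup Z_0^+\cup Z_1^+\cup\cdots,
\]
and define $f\colon E_1\to E_0$ using any extension $C_Y\to C$ of $Y\to X$.

By van Kampen's theorem, $E_1$ is simply connected and each tail
$\bigcup_{j\geq i}Z_j^+$ has fundamental group $F$. By Mayer--Vietoris, $f$ is a
homology equivalence, and a $\Z F$-homology equivalence on each tail. For $n=4$
the connected noncompact manifolds $E_0$ and $E_1$ can be smoothed relative to
their boundaries \cite[Section~8.2]{FQ}. Now (W) shows that $f$ is a proper
homotopy equivalence.

Finally, the $\Z F$-homology of $A_1-\Int C_Y$ is carried by its boundary $Y$.
Its intersection form therefore vanishes, and $\rho(A_1)=\rho(Y)$ up to the
orientation convention. Likewise $\rho(A_0)=\rho(X)$. Hence
$I(A_0)\neq I(A_1)$.
\end{proof}

\subsection{Odd dimensions}

For a projective $\Z F$-module $P$, regard $P^*=\Hom_{\Z F}(P,\Z F)$ as a left
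module by means of the involution $g\mapsto g^{-1}$.

\begin{lemma}\label{lem:projective}
For $F=\SL(2,229)$ there is a finitely generated projective module $P$ with
$[P]\neq[P^*]$ in $\widetilde K_0(\Z F)$.
\end{lemma}

\begin{proof}
The irreducible characters of degree $115$ have character field
$K=\Q(\sqrt{229})$, which has class number three. Thus $\Q F$ has a simple factor
with center $K$. Extension of scalars to a maximal order, followed by the reduced
norm in this factor, gives a surjection
\[
\widetilde K_0(\Z F)\longrightarrow\operatorname{Cl}(K)\cong\Z/3;
\]
see \cite[Section~49]{CurtisReiner}. If a locally free module is described by an
idele $\beta$, its dual is described by $\bar\beta^{-1}$. The involution fixes
$K$, because the characters are real. Hence duality acts on
$\operatorname{Cl}(K)$ by inversion, and any $P$ with nonzero image will do.
\end{proof}

\begin{proposition}\label{prop:odd}
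A switch exists in every odd dimension $n\geq5$.
\end{proposition}

\begin{proof}
Take $F$ and $P$ from Lemma~\ref{lem:projective}, and let $C$ be a Newman
manifold. We use Siebenmann's construction of a proper $h$-cobordism with torsion
$[P]$ \cite{Siebenmann}. Let $p$ be an idempotent endomorphism of $(\Z F)^r$ with
image $P$.

Attach handles to $E_0\times[0,1]$ along $\Int E_0\times\{1\}$ as follows. For
each level $j\geq1$, attach $r$ trivial two-handles near $X\times\{j\}$. Then
attach $r$ three-handles near $X\times[j,j+1]$, with boundary map
\[
d(x_j)=((1-p)x)_j+(px)_{j+1},\qquad x\in(\Z F)^r.
\]
Subscripts indicate levels. The attaching spheres are obtained by tubing together
parallel copies of the new two-spheres, which is possible because each slab has
fundamental group $F$ and $n\geq5$. The map $d$ is injective, with cokernel the
copy of $P$ at level one. After tensoring with $\Z$ it is still injective, and
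its cokernel is free abelian. Kill that cokernel by finitely many further
three-handles.

We obtain a simply connected smooth cobordism $W$ from $E_0$ to a manifold $E_1$.
It is a product along the boundary, and $H_*(W,E_0)=0$. The integral boundary map
and its inverse both change the level by a bounded amount, so the dual complex is
acyclic too. The dual handles have indices $n-2,n-1\geq3$. Hence both inclusions
$E_0,E_1\subset W$ are homotopy equivalences, and both induce pro-isomorphisms on
$\pi_1$ at infinity.

Now use $\Z F$-coefficients near infinity. A tail of $E_0\times[0,1]$, together
with the handles of levels at least $j$, is a neighborhood of infinity in $W$.
Its homology relative to the tail is the copy of $P$ at level $j$, in degree two.
In the dual decomposition the boundary map is
\[
d^*(y_j)=((1-p^*)y)_j+(p^*y)_{j-1}.
\]
Take a tail of a collar of $E_1$, the $(n-2)$-handles of levels at least $j$, and
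the $(n-1)$-handles of levels at least $j+1$. The relative homology is the image
of $1-p^*$ at level $j$, in degree $n-2$. In both towers the bonding maps are
zero. By (W), both inclusions are proper homotopy equivalences. A proper
retraction $W\to E_0$, extending the projection of $\partial E_0\times[0,1]$,
restricts to the required map $f\colon E_1\to E_0$.

Glue $N\times[0,1]$ to $W$, and compute the projective Euler characteristic of a
neighborhood of infinity from either side. Since $n-2$ is odd and the image of
$1-p^*$ has class $-[P^*]$, we get
\[
\sigma(A_0)+[P]=\sigma(A_1)+[P^*].
\]
The end of $A_0$ is collared, so $\sigma(A_0)=0$. Thus
$\sigma(A_1)=[P]-[P^*]\neq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Let $\Lambda$ be the barycentric subdivision of the complete graph on $\N$, with
a fixed enumeration of its vertices. The original vertices are those of infinite
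degree, so $\Aut(\Lambda)$ is the group of all permutations of $\N$.

Given a graph $\Gamma$, let $\ell_\Gamma$ be $1$ on the midpoints of the edges of
$\Gamma$ and $0$ elsewhere. Then $\Gamma\cong\Gamma'$ exactly when $\ell_\Gamma$
and $\ell_{\Gamma'}$ differ by an automorphism of $\Lambda$. Put
$M_\Gamma=M_{\ell_\Gamma}$. Parts (i) and (ii) follow from
Theorem~\ref{thm:encoding} and Propositions~\ref{prop:even} and~\ref{prop:odd}.

The manifold $M_\Gamma$ is a fixed manifold with countably many pieces attached.
Each piece is one of two fixed models, selected by at most one bit of $\Gamma$.
Fix atlases on the common part and on the two models. Every transition function
of the resulting atlas then depends on finitely many bits, which proves (iii).
\qed

\section{Kervaire invariants at infinity}\label{sec:kervaire}

From now on $n=2k$, with $k\geq3$ odd. A stably framed smooth $n$-manifold $Z$
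carries the Kervaire form
\[
q\colon H_k(Z;\Ft)\longrightarrow\Ft,
\]
a quadratic refinement of the intersection form \cite{Browder69,Browder72}. It is
natural for framed codimension-zero inclusions and is unchanged when one vector
of the framing is reversed. On the surgery kernel of a normal map to a stably
framed manifold, with the induced framing, it is the mod two count of double
points of Wall's preferred immersed spheres.

If $Z$ is compact, the radical of the intersection form is the image of
$H_k(\partial Z;\Ft)$. If $q$ vanishes on the radical, we call $Z$
\emph{admissible} and write $\Arf(Z)$ for the Arf invariant of the nonsingular
quotient. For closed $Z$ this is the Kervaire invariant, an invariant of framed
bordism.

Let $\pi=F*F$. For a space $Z$ over $B\pi$ and a finite $\pi$-set $\Omega$, let
$Z_\Omega$ be the associated covering space.

\begin{definition}
A function $\kappa$ from finite $\pi$-sets to $\Ft$ is \emph{split} if
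$\kappa(\Omega)=\kappa(\Omega')$ whenever $\Omega$ and $\Omega'$ have isomorphic
restrictions to each of the two factors.
\end{definition}

This condition depends only on the conjugacy classes of the two factors.

Let $M$ be a smooth open contractible $n$-manifold. Up to homotopy it has only
one stable framing compatible with its orientation. Let $U$ be a smooth clean
neighborhood over $B\pi$ such that $\partial U\to U$ is a homotopy equivalence. A
\emph{filling} of $U$ is a framed null-bordism $Z$ of $\partial U$ over $B\pi$
such that every $Z_\Omega$ is admissible. Put
\[
\kappa_Z(\Omega)=\Arf(Z_\Omega).
\]

\begin{proposition}\label{prop:kappa}
Let $Z$ and $Z'$ be fillings of $U$ and $U'$, where $U'\subset\Int U$ carries the
restricted $\pi$-bundle. Then $\kappa_Z$ is split if and only if $\kappa_{Z'}$ is
split.
\end{proposition}

\begin{proof}
Put $W=U-\Int U'$ and $Y=Z\cup W\cup(-Z')$. This is a closed stably framed
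manifold over $B\pi$. Fix $\Omega$, and take homology with $\Ft$-coefficients.

By admissibility, $q$ vanishes on $H_k(\partial U_\Omega)$. Hence it vanishes on
$H_k(U_\Omega)$, and so on $H_k(W_\Omega)$. Let $J\subset H_k(Y_\Omega)$ be the
image of $H_k(\partial W_\Omega)$. Then $q$ vanishes on $J$, so
$\Arf(Y_\Omega)$ is the Arf invariant of $J^\perp/J$. By duality and
Mayer--Vietoris, $J^\perp$ is the image of
\[
H_k(Z_\Omega)\oplus H_k(W_\Omega)\oplus H_k(Z'_\Omega).
\]
Therefore $\Arf(Y_\Omega)=\kappa_Z(\Omega)+\kappa_{Z'}(\Omega)$.

Since $B\pi=BF\vee BF$, the manifold $Y$ is framed bordant over $B\pi$ to a
disjoint union of two manifolds, each mapping to one wedge summand. The covers of
these two manifolds depend only on the two restrictions of $\Omega$. Thus
$\kappa_Z+\kappa_{Z'}$ is split.
\end{proof}

\section{The proper homotopy type of a Davis manifold}\label{sec:davis}

Let $F=\SL(2,5)$, with involution $z$. Construct the Newman manifold
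$C\subset S^n$ from a two-complex lying in the equator, and put $X=\partial C$.
Reflection in the equator gives $C\cong-C$.

Davis's construction, applied to $C$, produces a closed aspherical $n$-manifold
\cite{Davis}. By an observation of Ancel and Siebenmann, its universal cover
$\mathcal D$ is homeomorphic to the interior of the infinite boundary connected
sum $C\natural(-C)\natural C\natural\cdots$; see \cite{AS} and
\cite[Section~3.2]{Guilbault}. Here $\natural$ denotes boundary connected sum.

\subsection{Sockets}

Let $L$ be $\RP^3$ with an open ball removed, and put $V=L\times D^{n-4}$. As
$\dim X\geq5$, there is an embedding $\RP^2\subset X$ taking the generator of the
fundamental group to $z$. Its normal bundle has rank at least three, so it is
determined by its stable class. Since $X$ and $V$ are stably parallelizable, this
bundle agrees with the normal bundle of $\RP^2$ in $V$. A tubular neighborhood is
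therefore a copy of $V$ in $X$. We call it the \emph{socket}.

Let $L'\subset\Int L$ be the complement of an open collar. Let $d_1,d_2,\dots$ be
disjoint round discs in $\Int D^{n-4}-\{0\}$ converging to $0$. The subsets
$L'\times d_j$ of the socket are its \emph{ports}. Identify each port with $V$,
using a fixed diffeomorphism $L'\cong L$ and a translation and dilation of $d_j$.

\begin{lemma}\label{lem:ports}
Every permutation of the ports, respecting these identifications, is induced by a
homeomorphism of the socket which is isotopic to the identity relative to the
boundary.
\end{lemma}

\begin{proof}
The discs form a locally finite family in the one-ended manifold
$D^{n-4}-\{0\}$, of dimension at least two. Hence the permutation is induced by a
homeomorphism $\psi$ of $D^{n-4}$ fixing $0$ and the boundary. Let $\psi_t$ be
the Alexander isotopy from the identity to $\psi$. Choose $\tau\colon L\to[0,1]$
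equal to $1$ on $L'$ and to $0$ on $\partial L$. The required isotopy is
$(x,y)\mapsto(x,\psi_{t\tau(x)}(y))$.
\end{proof}

\subsection{Two blocks}

Let
\[
B_0=(V\times[0,1])\natural C,
\]
the sum being taken at a disc in $V\times\{1\}$ and a disc in $X$ away from the
socket. Put $\partial_-B_0=V\times\{0\}$, and let $\partial_+B_0\cong V\#X$ be
the rest of the boundary. The inclusion $\partial_-B_0\subset B_0$ is a homotopy
equivalence. Let $Y$ be $\partial_+B_0$ with the interior of the socket removed.
The socket has a spine of codimension at least three, so
\[
\pi_1(Y)=\langle a\mid a^2\rangle*F .
\]

Consider the $(-1)$-quadratic form on the free $\Z[\pi_1Y]$-module with basis
$e,f$ given by
\begin{equation}\label{eq:form}
\lambda(e,f)=1,\qquad \lambda(e,e)=\lambda(f,f)=0,\qquad
\mu(e)=1+a,\qquad \mu(f)=1+z .
\end{equation}
These values are compatible because $a$ and $z$ are involutions. This is a
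normalized version of Cappell's form \cite{Cappell73,Cappell74}. By
\cite[Theorem~5.8]{Wall} it is the kernel of a normal cobordism $\Theta$,
relative to the boundary, from the identity of $Y$ to a simple homotopy
equivalence $Y'\to Y$. The cobordism consists of two $k$-handles with
null-homotopic attaching spheres.

Attach $\Theta$ to $B_0$. We get a normal map to $B_0$ which is a simple homotopy
equivalence on the boundary. Its surgery obstruction is the image of
\eqref{eq:form} over $\pi_1(B_0)=\langle a\rangle$. There
$\mu(f)=1+1=0$, so $f$ spans a Lagrangian and the obstruction vanishes. Surgery
in the interior now gives a smooth manifold $B_1$ and a normal map
\[
B_1\longrightarrow B_0
\]
which is a homotopy equivalence. It is the identity on $\partial_-$ and on the
socket, and it is the map $Y'\to Y$ on the rest of the boundary.

\subsection{Assembly along a tree}

Let $\T$ be the rooted tree of finite sequences of positive integers. Let $\ell$
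be a function from its nonroot vertices to $\{0,1\}$. Call the edge from $v$ to
its parent $v^-$ \emph{marked} if $\ell(v)=1$. Let $\Phi_\ell$ be the forest
consisting of all the vertices of $\T$ and the marked edges.

Place a copy of $C$ at the root and a copy of $B_{\ell(v)}$ at every other vertex
$v$. If $v$ is the $j$-th child of $v^-$, glue $\partial_-B_{\ell(v)}$ to the
$j$-th port of the piece at $v^-$. Every finite subtree $S$ containing the root
gives a compact contractible smooth manifold $T_S^\ell$. Define
\[
\mathcal D_\ell=\varinjlim_S\ \Int T_S^\ell .
\]

Enumerate the vertices so that every initial segment spans a subtree containing
the root. Let $T_i^\ell$ correspond to the first $i$ vertices. Removing
sufficiently thin open collars from the $T_i^\ell$ gives an exhaustion of
$\mathcal D_\ell$. It exhibits $\mathcal D_\ell$ as the smooth manifold
\begin{equation}\label{eq:shells}
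C\cup S_1\cup S_2\cup\cdots,\qquad
S_i=(\partial T_i^\ell\times[0,1])\cup B_{\ell(i+1)} .
\end{equation}

\begin{lemma}\label{lem:davis}
Every $\mathcal D_\ell$ is properly homotopy equivalent to $\mathcal D$. If $\ell$
and $\ell'$ differ by an automorphism of the rooted tree $\T$, then
$\mathcal D_\ell$ and $\mathcal D_{\ell'}$ are homeomorphic.
\end{lemma}

\begin{proof}
The maps $B_1\to B_0$ induce a map $\mathcal D_\ell\to\mathcal D_0$ respecting
\eqref{eq:shells}. It is a homotopy equivalence on each compact piece and on each
interface, so it is a proper homotopy equivalence.

For $\ell=0$, the piece $S_i$ is the boundary connected sum of
$\partial T_i^0\times[0,1]$ with $C\cong-C$. The manifold $\mathcal D$ has a
decomposition of the same form. Uniqueness of boundary connected sum gives a
homeomorphism $\mathcal D_0\cong\mathcal D$, constructed one piece at a time.

Let $g$ be an automorphism of $\T$ with $\ell=\ell'\circ g$. Map the piece at $v$
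to the piece at $gv$ by a homeomorphism which is the identity outside a collar of
the socket and permutes the ports as $g$ permutes the children.
Lemma~\ref{lem:ports} provides such a map. These maps fit together to give
compatible homeomorphisms $T_S^\ell\to T_{gS}^{\ell'}$.
\end{proof}

\subsection{Recovering the forest}

\begin{proposition}\label{prop:forest}
If $\mathcal D_\ell$ and $\mathcal D_{\ell'}$ are homeomorphic, then
$\Phi_\ell\cong\Phi_{\ell'}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the sites.}
Let $U_i=S_i\cup S_{i+1}\cup\cdots$. Each $S_j$ deformation retracts to its inner
boundary. Hence $\partial U_i=\partial T_i^\ell\to U_i$ is a homotopy
equivalence, and
\[
\pi_1(U_i)=\pi_1(\partial T_i^0)=F_1*\cdots*F_i ,
\]
with bonding maps killing the last factor. The free product decomposition is the
one given by the tree of connected sums. In it, the copy of $\pi_1(Y)$ at the
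vertex $w$ maps by $a\mapsto z_{w^-}$ and $z\mapsto z_w$.

The sites are therefore the vertices of $\T$. For distinct vertices $u,v$, the
tower $G_\bullet(\{u,v\})$ is eventually constant with value $\pi=F_u*F_v$. Fix
such a pair and let $i\geq u,v$.

\smallskip
\emph{Step 2: a filling.}
The manifold $T_i^0$ is a boundary connected sum of copies of $C$. It embeds in
$S^n$ with complement a regular neighborhood $H_i$ of a two-complex, and
$\pi_1(H_i)=\pi_1(\partial T_i^0)$. Thus $H_i$, suitably oriented, is a framed
null-bordism of $\partial T_i^0$ over $B\pi$. Attach a copy of $\Theta$ to it for
each $w\leq i$ with $\ell(w)=1$, and call the result $Z_i$. Its boundary is
$\partial T_i^\ell$.

Frame the copies of $\Theta$ and the manifold $T_i^\ell$ by pulling back the
framing of $T_i^0$ along the normal maps. These framings agree on
$\partial T_i^\ell$. Since $T_i^\ell$ is contractible, its framing is the one
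induced from $\mathcal D_\ell$. Hence $Z_i$ is a framed null-bordism of
$\partial U_i$ over $B\pi$.

Up to homotopy, $Z_i$ is the wedge of $H_i$ with two $k$-spheres $e^w,f^w$ for
each such $w$. As $k\geq3$, the group $H_k(Z_{i,\Omega};\Ft)$ has a basis
consisting of the lifts $e^w_\omega,f^w_\omega$, $\omega\in\Omega$. By
\eqref{eq:form} this basis is symplectic. The intersection form is nonsingular,
so $Z_i$ is a filling.

\smallskip
\emph{Step 3: the Arf invariants.}
Suppose that a double point of an immersed sphere has group element $g$. It lifts
to a double point of the lift indexed by $\omega$ exactly when $g$ fixes
$\omega$. Thus \eqref{eq:form} shows that $q(e^w_\omega)=1$ exactly when
$z_{w^-}$ moves $\omega$, and that $q(f^w_\omega)=1$ exactly when $z_w$ moves
$\omega$. Consequently
\[
\kappa_{Z_i}(\Omega)=\sum_{\substack{w\leq i\\ \ell(w)=1}}
\#\{\omega\in\Omega:\ z_{w^-}\omega\neq\omega,\ z_w\omega\neq\omega\}\pmod2 .
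\]
All $z_w$ other than $z_u$ and $z_v$ act trivially. Hence $\kappa_{Z_i}=0$ unless
$\{u,v\}$ is a marked edge.

Suppose that it is a marked edge. Let $\Omega$ have $2|F|$ elements. Let $F_u$
and $F_v$ act simply transitively on subsets $O_u$ and $O_v$, and trivially on
their complements. Then
\[
\kappa_{Z_i}(\Omega)=|O_u\cap O_v|\pmod2 .
\]
The intersection can be empty or a single point, and the two choices have
isomorphic restrictions to each factor. We conclude that, for every $i\geq u,v$,
\begin{equation}\label{eq:edge}
\kappa_{Z_i}\text{ is split}\quad\Longleftrightarrow\quad
\{u,v\}\text{ is not a marked edge.}
\end{equation}

\smallskip
\emph{Step 4: invariance.}
An open contractible manifold of dimension at least five has only one smooth
structure up to isotopy \cite[Essay~IV]{KS}. So there is a diffeomorphism
$\mathcal D_\ell\to\mathcal D_{\ell'}$, which we use to identify the two
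manifolds. It induces a bijection $g$ on sites. It also identifies the germs
$\alpha_{\{u,v\}}$ and $\alpha_{\{gu,gv\}}$, by an isomorphism taking the two
free factors to conjugates of the two free factors.

Choose a neighborhood $U'_j$ from the exhaustion of $\mathcal D_{\ell'}$ which
lies in $\Int U_i$ and is so small that the two bundles agree on it. By
Proposition~\ref{prop:kappa} and \eqref{eq:edge}, $\{u,v\}$ is marked for $\ell$
if and only if $\{gu,gv\}$ is marked for $\ell'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Friedman and Stanley~\cite{FS} give a Borel map $\Gamma\mapsto\tau_\Gamma$ from
graphs to countable rooted trees such that $\Gamma\cong\Gamma'$ if and only if
$\tau_\Gamma\cong\tau_{\Gamma'}$. Subdivide each edge of $\tau_\Gamma$ once and
attach two new leaves to the root. The root is now the only vertex adjacent to
two leaves, so it is preserved by every isomorphism of the underlying trees.

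Embed the resulting rooted tree in $\T$, using only even-numbered children. Let
$\ell_\Gamma$ mark the edges of the image, and put
$M_\Gamma=\mathcal D_{\ell_\Gamma}$. By Lemma~\ref{lem:davis}, every $M_\Gamma$
is properly homotopy equivalent to $\mathcal D$.

Suppose that $\Gamma\cong\Gamma'$. The rooted isomorphism between the marked
subtrees extends to an automorphism of $\T$, because every vertex has infinitely
many unused children. Hence $M_\Gamma$ and $M_{\Gamma'}$ are homeomorphic, by
Lemma~\ref{lem:davis}.

Conversely, a homeomorphism gives an isomorphism of forests by
Proposition~\ref{prop:forest}. The marked subtree is the only component with more
than one vertex. Thus $\tau_\Gamma\cong\tau_{\Gamma'}$, and
$\Gamma\cong\Gamma'$.

Finally, each piece in \eqref{eq:shells} depends on finitely many values of
$\ell$, so the assignment is Borel. \qed

\begin{remark}
The invariants of Section~\ref{sec:inv} vanish on every $\mathcal D_\ell$, for
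every germ of finite principal bundles. Indeed, each $U_i$ has finite homotopy
type, and the equivariant intersection form of $Z_i$ is hyperbolic. Thus the
family in Theorem~\ref{thm:B} is invisible to these rho invariants and finiteness
obstructions, as well as to proper homotopy theory.
\end{remark}

\section{Two remaining problems}

The congruence in Theorem~\ref{thm:B} enters through the Kervaire invariant, and
our argument does not apply to universal covers in other dimensions.

\begin{problem}
Does Theorem~\ref{thm:B} hold in some dimension $n\not\equiv2\pmod4$?
\end{problem}

Both constructions use finite subgroups at infinity to locate the information
that is stored.

\begin{problem}
Can the proper homotopy type in Theorem~\ref{thm:A} be chosen so that its
fundamental group at infinity is a tower of torsion-free groups?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AS} F.~D. Ancel and L.~C. Siebenmann, \emph{The construction of
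homogeneous homology manifolds}, Abstracts Amer. Math. Soc. \textbf{6} (1985).

\bibitem{BS} J.~Bergfalk and I.~B. Smythe, \emph{Manifold classification from the
descriptive viewpoint}, arXiv:2512.24996.

\bibitem{Browder69} W.~Browder, \emph{The Kervaire invariant of framed manifolds
and its generalization}, Ann. of Math. (2) \textbf{90} (1969), 157--186.

\bibitem{Browder72} W.~Browder, \emph{Surgery on simply-connected manifolds},
Springer, 1972.

\bibitem{Brown74} E.~M. Brown, \emph{Proper homotopy theory in simplicial
complexes}, Lecture Notes in Math. \textbf{375}, Springer, 1974, 41--46.

\bibitem{Brown78} E.~M. Brown, \emph{Contractible $3$-manifolds of finite genus
at infinity}, Trans. Amer. Math. Soc. \textbf{245} (1978), 503--514.

\bibitem{CG} J.~S. Calcut and R.~E. Gompf, \emph{On uniqueness of end sums and
$1$-handles at infinity}, Algebr. Geom. Topol. \textbf{19} (2019), 1299--1339.

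\bibitem{CKS} J.~S. Calcut, H.~C. King and L.~C. Siebenmann, \emph{Connected sum
at infinity and Cantrell--Stallings hyperplane unknotting}, Rocky Mountain J.
Math. \textbf{42} (2012), 1803--1862.

\bibitem{CR} C.~M. Campbell and E.~F. Robertson, \emph{A deficiency zero
presentation for $\SL(2,p)$}, Bull. London Math. Soc. \textbf{12} (1980), 17--20.

\bibitem{Cappell73} S.~E. Cappell, \emph{Splitting obstructions for Hermitian
forms and manifolds with $\Z_2\subset\pi_1$}, Bull. Amer. Math. Soc. \textbf{79}
(1973), 909--913.

\bibitem{Cappell74} S.~E. Cappell, \emph{On connected sums of manifolds},
Topology \textbf{13} (1974), 395--400.

\bibitem{CurtisReiner} C.~W. Curtis and I.~Reiner, \emph{Methods of
representation theory, Vol.~II}, Wiley, 1987.

\bibitem{Davis} M.~W. Davis, \emph{Groups generated by reflections and aspherical
manifolds not covered by Euclidean space}, Ann. of Math. (2) \textbf{117} (1983),
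293--324.

\bibitem{FTW} F.~T. Farrell, L.~R. Taylor and J.~B. Wagoner, \emph{The Whitehead
theorem in the proper category}, Compositio Math. \textbf{27} (1973), 1--23.

\bibitem{Freedman79} M.~H. Freedman, \emph{A fake $S^3\times\R$}, Ann. of Math.
(2) \textbf{110} (1979), 177--201.

\bibitem{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of $4$-manifolds},
Princeton University Press, 1990.

\bibitem{FS} H.~Friedman and L.~Stanley, \emph{A Borel reducibility theory for
classes of countable structures}, J. Symbolic Logic \textbf{54} (1989), 894--914.

\bibitem{Guilbault} C.~R. Guilbault, \emph{Ends, shapes, and boundaries in
manifold topology and geometric group theory}, in Topology and Geometric Group
Theory, Springer, 2016; arXiv:1210.6741.

\bibitem{IW} M.~Iannella and V.~Weinstein, \emph{Borel classification of
simplicial complexes and non-compact $2$- and $3$-manifolds}, arXiv:2608.16400.

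\bibitem{Kervaire} M.~A. Kervaire, \emph{Smooth homology spheres and their
fundamental groups}, Trans. Amer. Math. Soc. \textbf{144} (1969), 67--72.

\bibitem{Kim} D.~Kim, \emph{Proper homotopy nonrigidity of open contractible
manifolds}, arXiv:2607.18093.

\bibitem{KS} R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational essays on
topological manifolds, smoothings, and triangulations}, Princeton University
Press, 1977.

\bibitem{Maumary} S.~Maumary, \emph{Proper surgery groups and Wall--Novikov
groups}, Lecture Notes in Math. \textbf{343}, Springer, 1973, 526--539.

\bibitem{Siebenmann} L.~C. Siebenmann, \emph{Infinite simple homotopy types},
Indag. Math. \textbf{32} (1970), 479--495.

\bibitem{Stallings} J.~Stallings, \emph{The piecewise-linear structure of
Euclidean space}, Proc. Cambridge Philos. Soc. \textbf{58} (1962), 481--488.

\bibitem{Taylor} L.~R. Taylor, \emph{Surgery on paracompact manifolds}, Ph.D.
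thesis, University of California, Berkeley.

\bibitem{Wall} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, 2nd ed.,
American Mathematical Society, 1999.

\end{thebibliography}

\end{document}
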